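\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\newcommand{\F}{\mathcal F}
\newcommand{\Pe}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Pe\l czy\'nski's space is the free space over a cube]{An elementary proof that Pe\l czy\'nski's space is isomorphic to the Lipschitz-free space over a compact convex set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garc\'ia-Lirola and Proch\'azka proved that Pe\l czy\'nski's universal space $\Pe$ is isomorphic to the Lipschitz-free space $\F(K)$ over a compact convex set $K\subset\Pe$. We derive this from the universal properties of the two spaces and one observation: an interval and its translate by $a$ differ in a set of length at most $2|a|$. The proof uses no approximation or lifting theorem for free spaces, and no differentiability theory, interpolation or Lipschitz retraction onto $K$.
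\end{abstract}

\maketitle

\section{Introduction}

All spaces are real. Let $M$ be a metric space with base point $0$, and let $\Lip_0(M)$ be the space of real Lipschitz functions vanishing at $0$, normed by the Lipschitz constant. The free space $\F(M)$ is the closed span of the evaluations $\delta(x)$, $x\in M$, in $\Lip_0(M)^*$. The map $\delta$ is an isometry and $\delta(0)=0$. A separable Banach space has the \emph{bounded approximation property} (BAP) if its identity is the pointwise limit of a bounded sequence of finite-rank operators. If their norms can be taken at most $1$, it has the \emph{metric approximation property} (MAP).

We use only the two properties that characterize the spaces in question.
\begin{itemize}
\item[(F)] If $F$ is a Lipschitz map from $M$ to a Banach space and $F(0)=0$, then $\delta(x)\mapsto F(x)$ extends to a linear operator on $\F(M)$ of norm $\Lip(F)$. (To see this, compose $F$ with norm-one functionals.)
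\item[(P)] Pe\l czy\'nski's space $\Pe$ has a Schauder basis, and every separable Banach space with the BAP is isomorphic to a complemented subspace of $\Pe$ \cite{Kadec,P69,P71}.
\end{itemize}

\begin{theorem}[Garc\'ia-Lirola and Proch\'azka \cite{GP}]\label{main}
There is a compact convex set $K\subset\Pe$ such that $\F(K)$ is isomorphic to $\Pe$.
\end{theorem}

\subsection*{Previous proofs}
The proof in \cite{GP} shows that $\F(K)$ has the BAP and contains a complemented copy of $\Pe$, and then applies Pe\l czy\'nski's decomposition method. It is brief because it quotes two theorems.
\begin{itemize}
\item[(A)] The free space over a finite-dimensional compact convex set has the MAP (Perneck\'a and Smith \cite[Corollary 1.2]{PS}). The proof enlarges the domain, mollifies, establishes a uniform differentiability estimate, and uses it to control a coordinatewise affine interpolation on a fine grid. The recent treatment in \cite[Lemma 3.2]{Smith} follows the same scheme.
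\item[(B)] If a closed convex set $C\ni0$ has dense span in a separable Banach space $X$, then $X$ is isometric to a $1$-complemented subspace of $\F(C)$ \cite[Theorem 4]{GO}; see also \cite{DL}. This localizes the lifting theorem of Godefroy and Kalton \cite{GK}. The proof in \cite{GO} averages gradients over a Hilbert cube, and quotes the approximation of Lipschitz functions by G\^ateaux differentiable ones.
\end{itemize}
A second route, suggested in \cite{GP}, became available when H\'ajek and Medina \cite{HM} constructed a compact convex Lipschitz retract with dense span in every space with a finite-dimensional decomposition. This route still needs (B). It replaces (A) by the construction of the retraction, together with the theorem that the BAP passes from $X$ to $\F(X)$ \cite[Theorem 5.3]{GK}.

\subsection*{What is new}
The contribution of this note is a simpler proof of Theorem~\ref{main}. We keep the outline of \cite{GP}, take $K$ to be a cube, and replace both (A) and (B) by the single elementary inequality \eqref{shift} below.

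The main saving is in the BAP. We perturb a point at random, round it to a finite net, and take the expected Dirac mass. Finite rank is then automatic, and \eqref{shift} shows that the rounding hardly changes the Lipschitz constant. So no smoothness estimate or interpolation is needed. The same inequality, applied to an increment of $\delta$, gives the complemented copy of $\Pe$. We also do not need the isomorphism $\Pe\simeq\ell_1(\Pe)$ quoted in \cite{GP}. Section~\ref{proof} is the whole proof. Section~\ref{extra}, which it does not use, shows that the rounding argument also gives the main theorem of \cite{PS} in one paragraph.

\subsection*{Sources of the ideas}
Averaging $\delta$ over a Hilbert cube is due to Godefroy and Kalton \cite{GK}, and the operator $U$ below is their lifting, obtained in a different way. Jung \cite{Jung} recently used such averages to construct compact approximating operators. That averaging turns a nearly Lipschitz map into a Lipschitz one is the idea of Begun's proof \cite{Begun} of Bourgain's almost extension theorem. Godefroy \cite{G} related almost extensions to the BAP of free spaces. The dyadic limit in Step~2 is Hyers' argument \cite{Hyers}, run towards $0$, and Step~3 is a form of the decomposition method.

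\section{The proof}\label{proof}

Let $(e_i)$ be a Schauder basis of $X=\Pe$, scaled so that $\sum_i\|e_i\|\le1$. Let $P_n$ be the basis projections and $\lambda=\sup_n\|P_n\|\ge1$. Put
\[
K=\Big\{\sum_{i} t_ie_i:\ |t_i|\le1\text{ for all }i\Big\},
\]
with base point $0$. This is a convex subset of the unit ball, and $P_nK\subset K$. It is compact, being a continuous image of $[-1,1]^{\mathbb N}$, so $\F(K)$ is separable.

Let $\xi=\sum_i t_ie_i$ be the random point of $K$ whose coordinates $t_i$ are independent and uniform on $[-1,1]$. Expectations are Bochner integrals. Let $X_0$ be the linear span of the $e_i$, and write $|x|_1=\sum|x_i|$ for $x=\sum x_ie_i\in X_0$.

\begin{lemma}
Let $x,y\in X_0$ and $r>0$. If $g$ is a bounded Borel map from $(x+rK)\cup(y+rK)$ to a separable Banach space, then
\begin{equation}\label{shift}
\|\E\, g(x+r\xi)-\E\, g(y+r\xi)\|\le \frac{|x-y|_1}{r}\,\sup\|g\|.
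\end{equation}
\end{lemma}

\begin{proof}
Extend $g$ by zero to $X$. Changing one coordinate at a time, we may assume that $x-y=ae_i$. Fix all $t_j$ with $j\ne i$. The two averages over $t_i$ are then averages of the same function over $[a-r,a+r]$ and over $[-r,r]$. These intervals have length $2r$, and their symmetric difference has length at most $2|a|$. So the averages differ by at most $(|a|/r)\sup\|g\|$. Now integrate over the other coordinates.
\end{proof}

\subsection*{Step 1: $\F(K)$ has the BAP}
Fix $n$ and put $A_n=(1-\frac1n)P_n$, so that $A_nK+\frac1nK\subset K$. Since $A_n$ has finite rank, we can choose $0<\eta\le\frac1n$ with $n^2\eta\,|A_nh|_1\le\|h\|$ for all $h\in X$. Take a finite $\eta$-net $z_1,\dots,z_m$ of $K$. For $z\in K$ let $s(z)=\delta(z_j)$, where $j$ is the first index with $\|z-z_j\|\le\eta$. Then $s$ is Borel and $\sup\|s-\delta\|\le\eta$. Define
\[
F_n(x)=\E\, s(A_nx+\xi/n)\in\operatorname{span}\{\delta(z_1),\dots,\delta(z_m)\},\qquad x\in K.
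\]
Write $s=\delta+(s-\delta)$. Since $\delta$ is an isometry, applying \eqref{shift} to $s-\delta$ gives
\[
\|F_n(x)-F_n(y)\|\le\|A_n(x-y)\|+n\eta\,|A_n(x-y)|_1
\le\big((1-\tfrac1n)\lambda+\tfrac1n\big)\|x-y\|\le\lambda\|x-y\|.
\]
Also $\|F_n(x)-\delta(x)\|\le\|A_nx-x\|+\frac2n\to0$ for each $x\in K$. By (F), the map $F_n-F_n(0)$ induces a finite-rank operator $T_n$ on $\F(K)$ with $\|T_n\|\le\lambda$, and $T_n\delta(x)\to\delta(x)$. As $\delta(K)$ has dense span, $T_n$ tends pointwise to the identity.

\subsection*{Step 2: $X$ is complemented in $\F(K)$}
By (F) there is a contraction $\beta\colon\F(K)\to X$ with $\beta\delta(x)=x$. Put
\[
\Phi(x)=\E\,[\delta(x+\xi/2)-\delta(\xi/2)],\qquad x\in\tfrac12K.
\]
Then $\|\Phi(x)\|\le\|x\|$ and $\beta\Phi(x)=x$. Let $x,y\in X_0\cap\frac14K$. The map $g(z)=\delta(z+y)-\delta(z)$ on $\frac34K$ has constant norm $\|y\|$. So \eqref{shift}, at the points $x$ and $0$ with $r=\frac12$, gives
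\[
\|\Phi(x+y)-\Phi(x)-\Phi(y)\|\le2|x|_1\|y\|.
\]
Set $U_k(x)=2^k\Phi(2^{-k}x)$. For any $x,y\in X_0$ and all large $k$ it follows that
\begin{equation}\label{add}
\|U_k(x+y)-U_k(x)-U_k(y)\|\le2^{1-k}|x|_1\|y\|.
\end{equation}
For the pair $(x/2,x/2)$ this reads $\|U_k(x)-U_{k+1}(x)\|\le2^{-k-1}|x|_1\|x\|$. Hence $Ux=\lim_kU_k(x)$ exists for every $x\in X_0$, and it satisfies $\|Ux\|\le\|x\|$ and $\beta Ux=x$. By \eqref{add}, $U$ is additive. The norm bound then makes it continuous, and therefore linear. It extends to a contraction $U\colon X\to\F(K)$ with $\beta U=I$. Thus $Q=I-U\beta$ projects onto $W=\ker\beta$, and $\F(K)\simeq X\oplus W$.

\subsection*{Step 3: $\Pe$ absorbs $W$}
Let $\ell_1(W)$ be the $\ell_1$-sum of countably many copies of $W$. It is separable, and the operators $(w_j)\mapsto(QT_nw_1,\dots,QT_nw_n,0,0,\dots)$ show that it has the BAP. By (P), $\Pe\simeq V\oplus\ell_1(W)$ for some Banach space $V$. Therefore
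\[
\F(K)\simeq\Pe\oplus W\simeq V\oplus\ell_1(W)\oplus W\simeq V\oplus\ell_1(W)\simeq\Pe .
\]
This proves Theorem~\ref{main}.\qed

\section{A by-product}\label{extra}

The Lemma and Steps 1 and 2 hold for any Banach space $X$ with a basis. The rounding argument is not tied to the shape of $K$ either. It proves the full theorem from which (A) is deduced in \cite{PS}.

\begin{theorem}[Perneck\'a and Smith {\cite[Theorem 1.1]{PS}}]
Give $\R^N$ any norm, and let $M\subset\R^N$ be compact, with base point $x_0$. Suppose that for every $\eps>0$ there are a neighbourhood $\hat M$ of $M$ and a map $\Psi\colon\hat M\to M$ with $\Lip(\Psi)\le1+\eps$ and $\|\Psi(z)-z\|\le\eps$ for all $z\in\hat M$. Then $\F(M)$ has the MAP.
\end{theorem}

\begin{proof}
Define $K$, $\xi$ and $|\cdot|_1$ as above from a basis of $\R^N$. Given $\eps$, choose $0<r\le\eps$ with $M+rK\subset\hat M$, and then $0<\eta\le\eps$ with $\eta|h|_1\le r\eps\|h\|$ for all $h\in\R^N$. Let $s\colon M\to\F(M)$ be a finite-valued Borel map within $\eta$ of $\delta$, and put $F(x)=\E\,s(\Psi(x+r\xi))$. The range of $F$ spans a finite-dimensional space, and $\|F(x)-\delta(x)\|\le3\eps$ on $M$. Applying \eqref{shift} to $(s-\delta)\circ\Psi$ gives $\Lip(F)\le1+2\eps$. By (F), the map $(F-F(x_0))/(1+2\eps)$ induces a finite-rank contraction on $\F(M)$. As $\eps\to0$, these contractions tend pointwise to the identity on $\delta(M)$, and hence on $\F(M)$.
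\end{proof}

\end{document}
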